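# ON THE EXISTENCE OF SMOOTH FUNCTIONALS OF REGRESSION, LOCATION AND SCATTER WITH MAXIMAL BREAKDOWN POINT

Claude

*Autonomous unpublished manuscript*

We construct equivariant functionals of regression and of multivariate location and scatter which are infinitely Fréchet differentiable and which attain the Davies–Gather bound on the breakdown point at every distribution and every sample. Differentiability holds at all nondegenerate distributions, apart from exact fits in regression, where some discontinuity is unavoidable. The estimates are therefore locally uniformly asymptotically normal without symmetry, moment or uniqueness assumptions. They are weighted averages over a sublevel set of a constrained *M*-criterion. Under the Gaussian model, they can be modified to have efficiency arbitrarily close to one, with a maximum bias that exceeds that of a given equivariant estimate by arbitrarily little.

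**1. Introduction.** Two kinds of stability are asked of a robust functional. It should stay bounded when a large part of the data is contaminated, and this is measured by its breakdown point. It should also react smoothly to small changes in the data. This is expressed by Fréchet differentiability, which justifies normal approximations and the bootstrap when a model holds only approximately. We show that equivariant functionals can have both kinds of stability, globally and in every dimension.

The problem of combining the two was pursued by Davies. In [4] he obtained a high breakdown functional of multivariate location and scatter that is differentiable at the model. In [5] he constructed a locally Lipschitz high breakdown scatter functional, and a regression functional that is Lipschitz at models with normal errors. In [6] he reached locally uniform differentiability on a large domain, for univariate data.

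In dimension $p\ge2$, Dudley, Sidenko and Wang [8] proved that the $t$-functionals are analytic on a weakly open, dense domain. They observed that few other functionals are known to be even continuous on such a domain. The $t$-functionals, however, have breakdown point at most $1/(p+1)$ [9]. The *S*-, *MM*- and *CM*-functionals have high breakdown points, but they minimize nonconvex criteria. Their differentiability theory requires a unique minimizer [10, 14], and estimates defined by such criteria can jump under a small change in the data [12]. To our knowledge, it has remained open for $p\ge2$ whether an equivariant high breakdown functional can be differentiable even at all distributions with a density.

A second question concerns the breakdown point itself. Its upper bound [5, 7] depends on the largest mass $\Delta(P)$ that the uncontaminated distribution puts on a hyperplane. For univariate scale, Davies and Gather [7] attain the bound everywhere with a modified median absolute deviation. In higher dimensions, the estimates known to us attain it only when a trimming constant is matched to $\Delta(P)$; see, for example, [19]. We settle both questions with the same functionals.

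Our starting point is the study by Berrendero, Mendes and Tyler [1] of the constrained *M*-estimates, or *CM*-estimates, introduced in [14, 17]. There the constraint alone fixes the breakdown point, so the objective can be tuned for other purposes. Following [2, 16], the bias is found by comparing the worst value of the criterion at the true parameter with its best value at a distant one. That comparison confines a whole sublevel set of the criterion, and not only its minimizer. We may therefore average over this set, and the average is smooth. Averaging in place of minimizing is familiar from Pitman [20] and from Chernozhukov and Hong [3]. Our constraint is a smooth multivariate version of the one in [7].

Section 2 gives the definitions, and Section 3 contains the construction and the main theorem. Asymptotic normality is treated in Section 4. Section 5 shows that smoothness costs arbitrarily little in maximum bias and efficiency under the Gaussian model. All proofs are collected in the Appendix.

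**2. The estimation problems and the concepts of breakdown and smoothness.** Two problems are treated together. In the *scatter problem*, $d=p$, the observation is $z=x\in\mathbb R^p$, and the parameter is a positive definite matrix. In the *regression problem*, $d=p+1$, the observation is $z=(x',y)'$, and the parameter is $\theta\in\mathbb R^p$. An intercept is included by letting one coordinate of $x$ be constant. Location is derived from scatter in Section 3.2.

Let $G$ be the group of nonsingular $d\times d$ matrices $A$ for which the first $p$ coordinates of $Az$ depend on $x$ alone. For a positive definite $d\times d$ matrix $V$, put $\pi(V)=V$ in the scatter problem and $\pi(V)=V_{xx}^{-1}V_{xy}$ in the regression problem. The rule $A\cdot\pi(V)=\pi(AVA')$ defines an action of $G$ on the parameter space by affine maps. A functional is *equivariant* if $T(AP)=A\cdot T(P)$, where $AP$ is the law of $Az$. In regression, this is the usual regression, scale and affine equivariance.

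Let $\mathbb S$ be the set of unit vectors in $\mathbb R^d$ whose coordinates after the $p$th are zero, and put

$$
\Delta(P)=\max_{v\in\mathbb S}P(v'z=0),\qquad \mathcal P=\{P:\Delta(P)<1\}.
$$

In regression, we call $\theta$ an *exact fit* for $P$ if

$$
P(y=x'\theta,\ v'z\ne0)\ \ge\ P(y\ne x'\theta)\quad\text{for all }v\in\mathbb S. \tag{2.1}
$$

This requires $P(y=x'\theta)\ge1/2$. Let $\mathcal P_0=\mathcal P$ in the scatter problem, and let $\mathcal P_0$ consist of the members of $\mathcal P$ without exact fits in regression. Let $\mathcal P_w\subset\mathcal P_0$ be the set of distributions giving mass less than $1/2$ to every hyperplane through the origin of $\mathbb R^d$. It contains all distributions with a density.

2.1. *Breakdown points.* For a finite signed measure $\nu$, let $\|\nu\|$ be the supremum of $|\nu(C)|$ over the sets

$$
C=\{z:q_1(z)\le0<q_2(z)\}, \tag{2.2}
$$

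where $q_1,q_2$ are polynomials of degree at most two. These sets form an affine invariant Vapnik–Červonenkis (VC) class. We use the neighborhoods

$$
\mathcal U_\varepsilon(P)=\{Q:\|Q-P\|\le\varepsilon\},\qquad \mathcal V_\varepsilon(P)=\{Q:Q\ge(1-\varepsilon)P\}.
$$

The first contains the total variation ball of radius $\varepsilon$. The second is the gross-error neighborhood.

A functional *withstands* a set of distributions if it is defined on that set and maps it into a compact subset of the parameter space. Its metric and gross-error breakdown points are the suprema of the $\varepsilon$ for which it withstands $\mathcal U_\varepsilon(P)$ and $\mathcal V_\varepsilon(P)$. Its finite-sample breakdown point, at an empirical distribution $P$ of $n$ points, is the least $j/n$ for which it does not withstand the replacement of $j$ points. With $\Delta=\Delta(P)$, these three breakdown points of an equivariant functional are at most

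$$
\frac{1-\Delta}{2},\qquad \frac{1-\Delta}{2-\Delta},\qquad \frac1n\Big\lceil\frac{n(1-\Delta)}2\Big\rceil, \tag{2.3}
$$

respectively. The first and third bounds are Theorems 3.1 and 3.2 of [7]. Their short argument, which gives all three, is recalled in the Appendix.

2.2. *Smoothness.* The weaker the norm, the stronger the assertion of differentiability. Write $\nu f=\int f\,d\nu$. For $f\in C_c^\infty(\mathbb R^d)$, let

$$
\|f\|_*=\max_{|\alpha|\le d+2}\ \sup_z\,(1+|z|)^{d+2}|\partial^\alpha f(z)|,
$$

and put $\|\nu\|_w=\sup\{|\nu f|:\|f\|_*\le1\}$.

LEMMA 2.1. *Up to constants depending on $d$, the norm $\|\cdot\|_w$ is dominated by the bounded Lipschitz norm, by the Kolmogorov norm, and by the supremum norm over halfspaces, and hence by $\|\cdot\|$. It metrizes weak convergence of distributions.*

We call $T$ *smooth at* $P$ if, on the distributions in some $\|\cdot\|$-ball about $P$, it coincides with a map $\tilde T$ that is infinitely Fréchet differentiable on a $\|\cdot\|_w$-neighborhood of $P$ in the space of finite signed measures. We call it *weakly smooth at* $P$ if the ball can be taken in $\|\cdot\|_w$. Smoothness implies infinite Fréchet differentiability for $\|\cdot\|$. Weak smoothness implies it for every norm in Lemma 2.1.

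**3. Averaged constrained *M*-functionals.**

3.1. *Definition.* Fix a constant $c\ge0$ and a function $\rho$ satisfying the following condition.

A1. $\rho:\mathbb R\to[0,1]$ is even and $C^\infty$, with $\rho(t)=0$ for $|t|\le1/2$ and $\rho(t)=1$ for $|t|\ge1$.

Write $V=MM'$, with $M$ lower triangular and positive on the diagonal, and let $w=M^{-1}z$. For $k=1,2,\ldots$ and $u\in\mathbb S$, define

$$
L_P(V,k)=c\,\mathrm E_P\rho(|w|)+\tfrac12\log\det V+\log k, \tag{3.1}
$$

$$
g_P(V,k,u)=\mathrm E_P\big[\{1-\rho(|w|)\}\rho(ku'w)-\rho(|w|)\big]. \tag{3.2}
$$

The objective is $L_P$, and the constraint is $\min_u g_P(V,k,u)>0$. If $\rho(ku'w)$ were replaced by 1, this would be the *CM*-constraint $\mathrm E_P\rho(|w|)<1/2$. The extra factor asks that the ellipsoid $|w|\le1$ hold more mass than lies outside it, even after any slab of width about $1/k$ is deleted. Thin slabs are penalized in (3.1). This device adapts the functional to $\Delta(P)$.

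Let $\chi(t)=te^{-1/t}$ for $t>0$ and $\chi(t)=0$ otherwise. Let $du$ be the uniform distribution on $\mathbb S$, and let $a_k>0$ be the measure of a cap $\{u:|u-u_0|\le(2k^2\max|\rho'|)^{-1}\}$. We express the constraint through

$$
\omega_P(V,k)=\chi\Big(1-\frac1{a_k\,\chi(1/(2k))}\int_{\mathbb S}\chi\big(1/k-g_P(V,k,u)\big)\,du\Big).
$$

The function $g_P$ is Lipschitz in $u$ with constant $k\max|\rho'|$. So if $g_P\le0$ at $u_0$, then $g_P\le1/(2k)$ on the cap about $u_0$. It follows that

$$
\omega_P=0\ \text{ if }\min_ug_P\le0,\qquad \omega_P=\chi(1)\ \text{ if }\min_ug_P\ge1/k. \tag{3.3}
$$

Let $m(dV)=(\det V)^{-(d+1)/2}dV$, which is invariant under $V\mapsto AVA'$, and put

$$
W_P(V,k,\ell)=\omega_P(V,k)\,\chi\big(\ell-L_P(V,k)\big),\qquad \Lambda_P(\ell)=\sum_k\int W_P(V,k,\ell)\,m(dV).
$$

For $P\in\mathcal P_0$, let $\ell(P)$ solve $\Lambda_P(\ell)=1$, and define

$$
T(P)=\sum_k\int\pi(V)\,W_P\big(V,k,\ell(P)\big)\,m(dV). \tag{3.4}
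$$

In regression, if $P\in\mathcal P$ has exact fits, let $T(P)$ be the centroid of their convex hull.

3.2. *Breakdown point and smoothness.* For a unit vector $v\in\mathbb R^d$ and $s\ge0$, let

$$
e_Q(v,s)=\inf_{a\in\mathbb S}Q(|v'z|\le s,\ a'z\ne0)-Q(|v'z|>s).
$$

The next lemma is the two-sided comparison mentioned in the Introduction. A fixed set of parameters satisfies the constraint under the worst contamination, and thin ellipsoids violate it under the most favorable contamination.

LEMMA 3.1. (i) *If $v'Vv\le s^2$, then $\min_ug_Q(V,k,u)\le e_Q(v,s)$ for all $Q$ and $k$.*

*Now let $P\in\mathcal P$ and $\Delta=\Delta(P)$. Let $\mathcal N$ be $\mathcal U_\varepsilon(P)$ with $\varepsilon<(1-\Delta)/2$, or $\mathcal V_\varepsilon(P)$ with $\varepsilon<(1-\Delta)/(2-\Delta)$.*

(ii) *There are $k_0$ and a compact set $\Gamma_0$ with $m(\Gamma_0)>0$ such that $g_Q(V,k_0,u)\ge1/k_0$ for all $Q\in\mathcal N$, $V\in\Gamma_0$ and $u\in\mathbb S$.*

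(iii) *There is $s>0$ such that $e_Q(v,s)<0$ for all $Q\in\mathcal N$ and all unit vectors $v$ within distance $s$ of $\mathbb S$.*

(iv) *If $P\in\mathcal P_0$, there is a $\|\cdot\|$-ball about $P$, contained in $\mathcal P_0$, on which* (ii) *holds and* (iii) *holds for all unit vectors $v$. If $P\in\mathcal P_w$, it can be taken to be a $\|\cdot\|_w$-ball.*

THEOREM 3.1. *In both problems, and for every $p\ge1$, the functional $T$ is well defined and equivariant on $\mathcal P$. Moreover:*

(i) *it attains the first two bounds in* (2.3) *at every $P\in\mathcal P$, and the third at every sample whose empirical distribution is in $\mathcal P$;*

(ii) *it is smooth at every $P\in\mathcal P_0$ and weakly smooth at every $P\in\mathcal P_w$.*

To obtain location, we use the device of Kent and Tyler [13]. Given a distribution $P$ of $x\in\mathbb R^p$, apply the scatter functional in dimension $p+1$ to the law of $(1,x')'$. Write the result as

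$$
\lambda\begin{pmatrix}1&\mu(P)'\\ \mu(P)&\Sigma(P)+\mu(P)\mu(P)'\end{pmatrix},\qquad\lambda>0.
$$

COROLLARY 3.1. *Let $\Delta(P)$ now be the largest mass of an affine hyperplane. The pair $(\mu,\Sigma)$ is affine equivariant, smooth and attains the bounds* (2.3) *wherever $\Delta(P)<1$. It is weakly smooth wherever $\Delta(P)<1/2$.*

REMARK 3.1. The functionals have no tuning constant that depends on $n$ or $\Delta$. For samples in general position, their breakdown points are $\lfloor(n-p+1)/2\rfloor/n$ for $(\mu,\Sigma)$ and $(\lfloor(n-p)/2\rfloor+1)/n$ for regression. By equivariance, $\mu$ is the center of any centrally symmetric distribution, and $\Sigma$ is proportional to the shape matrix of any elliptical one. Likewise $T(P)=\theta$ when $y-x'\theta$ is symmetric given $x$.

The two restrictions in Theorem 3.1(ii) cannot be dropped.

THEOREM 3.2. (i) *No equivariant scatter functional with gross-error breakdown point $1/2$ at $N(0,I)$ is weakly continuous at every $P$ with $\Delta(P)\le1/2$.*

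(ii) *No equivariant regression functional that attains the gross-error bound at every $P\in\mathcal P$ is $\|\cdot\|$-continuous on all of $\mathcal P$.*

**4. Asymptotic normality.** The following consequences of smoothness apply to all the functionals of this paper.

THEOREM 4.1. *Let $T$ be smooth at $P$. There are $r,C>0$ and bounded continuous functions $\psi_Q$, with $Q\psi_Q=0$, such that for all $Q,Q'\in\mathcal U_r(P)$,*

$$
|T(Q')-T(Q)-Q'\psi_Q|\le C\|Q'-Q\|^2,\qquad \sup_z|\psi_Q-\psi_P|\le C\|Q-P\|. \tag{4.1}
$$

*If $\|Q_n-P\|\to0$ and $\hat Q_n$ is the empirical distribution of $n$ independent observations from $Q_n$, then*

$$
\sqrt n\,\{T(\hat Q_n)-T(Q_n)\}\ \Rightarrow\ N\big(0,\ \mathrm E_P\psi_P\psi_P'\big). \tag{4.2}
$$

Taking $Q_n=P$ gives asymptotic normality at $P$. Taking for $Q_n$ the empirical distribution of a sample from $P$ gives almost sure consistency of the bootstrap. Also, (4.1) shows that the bias under $\varepsilon$-contamination is $O(\varepsilon)$. For the *S*-, *MM*- and *CM*-estimates of regression under the Gaussian model, it is of order $\sqrt\varepsilon$; see [1].

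**5. Maximum bias and efficiency under the Gaussian model.** It was shown in [1] that a *CM*-estimate can gain efficiency over an *S*-estimate with no increase in maximum bias. We now show that smoothness and efficiency can be gained together, over any estimate, with an arbitrarily small increase.

Let $z\sim N(\mu,\Sigma)$ in $\mathbb R^d$. The parameter of interest $h(\mu,\Sigma)$ is one of $\mu$, $\Sigma$, or the slope vector $\Sigma_{xx}^{-1}\Sigma_{xy}$ in regression with an intercept. Equivariance now refers to the group $\bar G$ generated by $G$ and the translations, where $G$ is the full linear group in the first two cases. Put $H_o=N(0,I)$ and $t_o=h(0,I)$.

For location and slopes, the bias is $b(t)=|t|$. For scatter, it is either $\max_i|\log\lambda_i(t)|$ or the logarithm of the condition number of $t$. The maximum bias function is

$$
B_T(\varepsilon)=\sup\{b(T(Q)):Q\in\mathcal V_\varepsilon(H_o)\}.
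$$

The competing functional below may be set-valued, as minimizers often are. The supremum then runs over all its values, and is infinite if some $T(Q)$ is empty.

THEOREM 5.1. *Let $T_o$ be an equivariant functional having $t_o$ as a value at $H_o$. Let $0<\varepsilon_o<1/2$ and $\delta>0$. Let $\bar B$ be a continuous function on $(0,\varepsilon_o]$ with $\bar B>B_{T_o}$ and $\bar B(\varepsilon)/\varepsilon\to\infty$ as $\varepsilon\to0$. Then there is an equivariant functional $T^*$, with $T^*(H_o)=t_o$, such that:*

(i) *$T^*$ is smooth, or weakly smooth, wherever the pair $(\mu,\Sigma)$ of Corollary 3.1 in $\mathbb R^d$ is, and it withstands every set that this pair withstands;*

(ii) *$B_{T^*}(\varepsilon)\le\bar B(\varepsilon)$ for $0<\varepsilon\le\varepsilon_o$;*

(iii) *its asymptotic covariance matrix at $H_o$ is at most $1+\delta$ times that of the maximum likelihood estimate.*

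If $B_{T_o}$ is finite and continuous, one can take $\bar B(\varepsilon)=B_{T_o}(\varepsilon)+\delta\sqrt\varepsilon$. The competitor may be, for instance, a *CM*-estimate or a projection estimate [15]. For regression, the breakdown points in (i) are maximal whenever $y$ has a continuous conditional distribution given $x$. The condition on $\bar B(\varepsilon)/\varepsilon$ leaves room for the lower bound of He and Simpson [11] on the sensitivity of locally linear estimates.

REMARK 5.1. These are existence results. Formula (3.4) involves an integral of dimension $d(d+1)/2$, and the constants in Theorems 4.1 and 5.1 come from compactness arguments. We make no claim about computation or about performance in small samples.

## APPENDIX

PROOF OF (2.3). Take $v\in\mathbb S$ such that $H=\{v'z=0\}$ has mass $\Delta$. Let $A_t$ multiply the component of $z$ along $v$ by $t$ in the scatter problem, and add $t\,v'z$ to $y$ in regression. It fixes $H$ pointwise. Let $P_1$ and $P_2$ be the restrictions of $P$ to $H$ and to its complement.

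For $Q_t=P_1+(P_2+A_tP_2)/2$, both $Q_t$ and $A_t^{-1}Q_t$ lie in $\mathcal U_{(1-\Delta)/2}(P)$. Since $T(Q_t)=A_t\cdot T(A_t^{-1}Q_t)$, the two values cannot both stay in a compact set as $t\to\infty$. For the second bound, use $Q_t=(P+A_tP_2)/(2-\Delta)$. For the third, apply $A_t$ to $\lceil n(1-\Delta)/2\rceil$ of the points outside $H$. The same argument applies to location and scatter with an affine hyperplane $H$. □

PROOF OF LEMMA 2.1. Let $\|f\|_*\le1$. Then $f$ and its gradient are bounded, which gives the first comparison. The second follows from

$$
f(z)=(-1)^d\int1\{z\le t\}\,\partial_1\cdots\partial_df(t)\,dt .
$$

For the third, integration by parts gives $|\hat f(\xi)|+|\nabla\hat f(\xi)|\le C(1+|\xi|)^{-d-2}$. Fourier inversion in polar coordinates writes $f(z)$ as a constant times the average, over unit vectors $u$, of $F_u(u'z)$, where

$$
F_u(t)=\int_{\mathbb R}|r|^{d-1}\hat f(ru)e^{irt}\,dr .
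$$

The function $r|r|^{d-1}\hat f(ru)$ and its derivative are bounded by $C(1+|r|)^{-2}$. By Plancherel's theorem, $\int(1+t^2)|F_u'|^2\le C$, and so $\int|F_u'|\le C$. As $F_u$ vanishes at infinity, $F_u(u'z)=\int1\{u'z\ge t\}F_u'(t)\,dt$. This proves the third comparison.

Finally, weak convergence implies convergence in the bounded Lipschitz norm. Conversely, convergence in $\|\cdot\|_w$ implies vague convergence, which is weak convergence when the limit is a probability. □

PROOF OF LEMMA 3.1. Write $g_Q(V,k,u)=Qf-1$, where

$$
f(z)=\{1-\rho(|w|)\}\{1+\rho(ku'w)\}. \tag{A.1}
$$

Since $M'$ is upper triangular, it maps the span of $\mathbb S$ onto itself.

(i) The function $f$ vanishes unless $|w|\le1$, and then $z$ lies in $S=\{|v'z|\le s\}$. Given $a\in\mathbb S$, take $u=M'a/|M'a|\in\mathbb S$. Then $u'w=0$ when $a'z=0$, so

$$
f\le1_S+1_{S\cap\{a'z\ne0\}} .
$$

Integrate and take the infimum over $a$.

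(ii) Let $\Gamma_0=\{V:R^2I\preceq V\preceq4R^2I\}$ and $E=\{|z|\le R/2\}$. For $V\in\Gamma_0$ and $u\in\mathbb S$, the vector $(M')^{-1}u$ has length at least $1/(2R)$. Let $a\in\mathbb S$ be its direction. Then

$$
f\ge1_E+1_{E\cap\{|a'z|>2R/k\}},
$$

and both sets are of the form (2.2). By compactness of $\mathbb S$ and Fatou's lemma, $\sup_{a\in\mathbb S}P(|a'z|\le s)\downarrow\Delta$ as $s\downarrow0$. So, given $\eta>0$, we can choose $R$ so that, for all large $k$ and all $a$, the $P$-masses of the two sets sum to at least $2-\Delta-\eta$. Hence

$$
g_Q\ge1-\Delta-\eta-2\varepsilon\ \text{ on }\mathcal U_\varepsilon(P),\qquad g_Q\ge(1-\varepsilon)(1-\Delta-\eta)-\varepsilon\ \text{ on }\mathcal V_\varepsilon(P).
$$

For small $\eta$, the relevant bound is a positive constant. Choose $k_0$ so large that it exceeds $2/k_0$.

(iii) By Fatou's lemma, $e_P(v,s)$ is an infimum of upper semicontinuous functions of $(v,s)$, and so is upper semicontinuous. For $v\in\mathbb S$, we have $e_P(v,0)=P(v'z=0)-1\le\Delta-1$. By compactness, for each $\eta>0$ there is $s>0$ with $e_P(v,s)\le\Delta-1+\eta$ for all unit $v$ within distance $s$ of $\mathbb S$. The conclusion follows from

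$$
e_Q\le e_P+2\varepsilon\ \text{ on }\mathcal U_\varepsilon(P),\qquad e_Q\le(1-\varepsilon)e_P+\varepsilon\ \text{ on }\mathcal V_\varepsilon(P). \tag{A.2}
$$

(iv) In regression, put $v_\theta=(-\theta',1)'/(1+|\theta|^2)^{1/2}$. By (2.1), $\theta$ is an exact fit for $Q$ if and only if $e_Q(v_\theta,0)\ge0$. Every unit vector outside $\mathbb S$ is some $\pm v_\theta$. Thus, in both problems, $Q\in\mathcal P_0$ if and only if $e_Q(v,0)<0$ for all unit $v$.

If $P\in\mathcal P_0$, upper semicontinuity gives $\max_ve_P(v,s)<0$ for some $s>0$. By (A.2), this persists on a small $\|\cdot\|$-ball. The ball lies in $\mathcal P_0$ because $e_Q$ is nondecreasing in $s$, and (ii) applies to it.

Now let $P\in\mathcal P_w$. The functions (A.1), with $k=k_0$, $V\in\Gamma_0$ and $u\in\mathbb S$, are bounded in $\|\cdot\|_*$. So the bound $g_P\ge2/k_0$ yields (ii) on a $\|\cdot\|_w$-ball.

Also, $e_Q(v,s)\le2Q(|v'z|\le s)-1$. If (iii) for all unit $v$ failed on every such ball, there would be $Q_n\Rightarrow P$, $v_n\to v$ and $s_n\to0$ with $Q_n(|v_n'z|\le s_n)\ge1/2$. The law of $v_n'z$ under $Q_n$ converges to that of $v'z$ under $P$. Hence $P(v'z=0)\ge1/2$, a contradiction. □

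PROOF OF THEOREM 3.1. *Existence.* Let $P\in\mathcal P_0$, and let $\mathcal N$ be a ball given by Lemma 3.1(iv). Suppose $Q\in\mathcal N$ and $W_Q(V,k,\ell)>0$. By (3.3) and Lemma 3.1(i),

$$
V\succeq s^2I,\qquad k(\det V)^{1/2}<e^\ell . \tag{A.3}
$$

For $\ell$ bounded above, this confines $V$ to a compact set and $k$ to a finite set. Thus $\Lambda_Q$ is finite and differentiable, and it vanishes for $\ell\le d\log s$. Its derivative is positive wherever $\Lambda_Q>0$, since the same is true of $\chi$.

By Lemma 3.1(ii) and (3.3), there is a constant $L_0$ with

$$
\Lambda_Q(\ell)\ge\chi(1)\,m(\Gamma_0)\,\chi(\ell-L_0)\quad\text{for all }Q\in\mathcal N. \tag{A.4}
$$

Hence $\ell(Q)$ exists, is unique, and is at most a constant $\ell_0$. Formula (3.4) is then an average of $\pi(V)$ under a compactly supported probability measure.

In regression, the set of exact fits for $P\in\mathcal P$ is closed, by upper semicontinuity of $e_P$. The distance from $v_\theta$ to $\mathbb S$ tends to zero as $|\theta|\to\infty$, so this set is bounded by Lemma 3.1(iii). The centroid of its convex hull, taken within its affine span, is therefore well defined.

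*Equivariance.* Let $A\in G$, and let $\tilde M$ be the triangular factor of $AVA'$. The matrix $O=\tilde M^{-1}AM$ is orthogonal and belongs to $G$, so it maps $\mathbb S$ onto itself. We have

$$
g_{AP}(AVA',k,Ou)=g_P(V,k,u),\qquad L_{AP}(AVA',k)=L_P(V,k)+\log|\det A| .
$$

Since $du$ and $m$ are invariant, $\ell(AP)=\ell(P)+\log|\det A|$. The weights in (3.4) are therefore carried along by $V\mapsto AVA'$. They have total mass one and the action is affine, so $T(AP)=A\cdot T(P)$. The set of exact fits, and hence the centroid, is also equivariant.

*Smoothness.* Keep $P$, $\mathcal N$ and $\ell_0$ as above. Let $\Gamma$ be a compact set, and $k_1$ an integer, such that (A.3) with $\ell=\ell_0+1$ implies $V\in\Gamma$ and $k\le k_1$. Extend $g$ and $L$ to finite signed measures by setting $g_\nu=\nu f-1$ and replacing $\mathrm E_P\rho(|w|)$ with $1-\nu\{1-\rho(|w|)\}$.

For $V\in\Gamma$, $k\le k_1$ and $u\in\mathbb S$, the integrands are bounded in $\|\cdot\|_*$. So $\nu\mapsto g_\nu$ and $\nu\mapsto L_\nu$ are $\|\cdot\|_w$-continuous affine maps into spaces of continuous functions on compact sets. On such spaces, composition with $\chi$, multiplication and integration are $C^\infty$ operations. Consequently

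$$
\tilde\Lambda(\nu,\ell)=\sum_{k\le k_1}\int_\Gamma W_\nu\,dm,\qquad \tilde I(\nu,\ell)=\sum_{k\le k_1}\int_\Gamma\pi(V)W_\nu\,dm
$$

are $C^\infty$ in $(\nu,\ell)$, also on the completion of the space of measures.

For $Q\in\mathcal N$ and $\ell\le\ell_0+1$, the truncation has no effect. Since $\partial_\ell\tilde\Lambda(P,\ell(P))>0$, the implicit function theorem gives a $C^\infty$ solution $\tilde\ell(\nu)$ of $\tilde\Lambda=1$ near $P$. By uniqueness, $\tilde\ell(Q)=\ell(Q)$ for $Q\in\mathcal N$ near $P$. For these $Q$, we have $T(Q)=\tilde I(Q,\tilde\ell(Q))$. This proves (ii).

*Breakdown.* Now let $P\in\mathcal P$, and let $\mathcal N$ be either of the neighborhoods in Lemma 3.1(ii) and (iii). Then $\mathcal N\subset\mathcal P$, since $\Delta(Q)\le\Delta+\varepsilon<1$ in the first case and $\Delta(Q)\le(1-\varepsilon)\Delta+\varepsilon<1$ in the second.

For $Q\in\mathcal N\cap\mathcal P_0$, inequality (A.4) again gives $\ell(Q)\le\ell_0$, with $\ell_0$ independent of $Q$. So every $V$ with positive weight in (3.4) satisfies

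$$
\det V\le e^{2\ell_0},\qquad v'Vv>s^2\ \text{ for all unit $v$ within distance $s$ of $\mathbb S$}. \tag{A.5}
$$

In the scatter problem, (A.5) confines $V$ to a compact set of positive definite matrices. The convex hull of that set is again such a set, and it contains $T(Q)$.

In regression, (A.5) gives $V_{xx}\succeq s^2I$, and hence

$$
\sigma^2:=\det V/\det V_{xx}\le e^{2\ell_0}s^{-2p}.
$$

For $\theta=\pi(V)$, we have $v_\theta'Vv_\theta=\sigma^2/(1+|\theta|^2)$. So either $v_\theta$ is farther than $s$ from $\mathbb S$, or $1+|\theta|^2<\sigma^2/s^2$. In both cases $|\theta|$ is bounded by a constant independent of $Q$, and so is $|T(Q)|$. If instead $Q\in\mathcal N$ has an exact fit $\theta$, then $e_Q(v_\theta,s)\ge0$. Thus $v_\theta$ is farther than $s$ from $\mathbb S$, and the same bound holds.

Hence $T$ withstands $\mathcal N$, which gives the first two bounds. Replacing $j<n(1-\Delta)/2$ sample points gives a member of $\mathcal U_{j/n}(P)$, which gives the third. □

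PROOF OF COROLLARY 3.1. The map $x\mapsto(1,x')'$ turns affine maps into linear maps and affine hyperplanes into linear ones. It preserves gross-error neighborhoods. It increases neither $\|\cdot\|$ nor $\|\cdot\|_w$, since sets (2.2) and test functions restrict to objects of the same kind. Finally, $(\mu,\Sigma)$ is a $C^\infty$ equivariant function of the positive definite matrix. Apply Theorem 3.1. □

PROOF OF THEOREM 3.2. (i) Let $N_\eta=N(0,\operatorname{diag}(1,\ldots,1,\eta^2))$ and $Q=(1-\varepsilon)N_\eta+\varepsilon N_1$, with $\varepsilon<1/2$. Dividing the last coordinate by $\eta$ carries $Q$ into $\mathcal V_\varepsilon(N_1)$. Hence $\det T(Q)\le C_\varepsilon\eta^2$. Let $\varepsilon\uparrow1/2$, and let $\eta\downarrow0$ so fast that $C_\varepsilon\eta^2\to0$. Then $\det T(Q)\to0$, while $Q\Rightarrow P=(N_0+N_1)/2$ and $\Delta(P)=1/2$.

(ii) Let $P_\theta$ be the law of $(x',x'\theta)'$ with $x\sim N(0,I)$, and let $\varepsilon<1/2$. The set $\mathcal V_\varepsilon(P_0)$ is invariant under rescaling of $y$, so an equivariant functional bounded on it must vanish on it. By equivariance, $T=\theta$ on $\mathcal V_\varepsilon(P_\theta)$. Hence $T((1-t)P_0+tP_\theta)$ jumps from $0$ to $\theta$ at $t=1/2$. □

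PROOF OF THEOREM 4.1. Put $\psi_Q(z)=D\tilde T(Q)(\delta_z-Q)$. This is bounded and continuous, because $z\mapsto\delta_z$ is bounded and continuous for $\|\cdot\|_w$. The identity $D\tilde T(Q)(Q'-Q)=Q'\psi_Q$ holds for finitely supported $Q'$ by linearity, and for all $Q'$ by weak approximation. The first two derivatives of $\tilde T$ are bounded near $P$, so Taylor's formula and Lemma 2.1 give (4.1).

For a VC class, $\mathrm E\|\hat Q_n-Q_n\|^2\le C/n$, with $C$ depending only on the class ([21], Theorems 2.6.7 and 2.14.1). So the left side of (4.2) equals $\sqrt n\,\hat Q_n\psi_{Q_n}+O_P(n^{-1/2})$. The summands are centered and uniformly bounded. Their covariance converges to $\mathrm E_P\psi_P\psi_P'$, by (4.1) and weak convergence. Lindeberg's theorem completes the proof. □

PROOF OF THEOREM 5.1. Let $\Theta$ be the parameter space. It is open and convex, and $\bar G$ acts on it by affine maps. The function $b$ is locally Lipschitz, has convex sublevel sets and vanishes at $t_o$. Let $K$ be the group of orthogonal matrices in $G$, which is the stabilizer of $H_o$ in $\bar G$.

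Let $\mathcal S$ be the compact metrizable space of subprobability measures with the vague topology. Call a function on $\mathcal S$ *cylindrical* if it has the form $F(\nu f_1,\ldots,\nu f_j)$, with $F\in C^\infty$ and $f_i\in C_c^\infty$.

*Step 1: Standardization.* Rescale the functional $\Sigma$ of Corollary 3.1 so that $(\mu,\Sigma)(H_o)=(0,I)$. Let $A_P\in\bar G$ be the map $z\mapsto\mu(P)+Mz$, where $M$ is the triangular factor of $\Sigma(P)$. For $A\in\bar G$, we have $A_{AP}=AA_PO$ for some $O\in K$. Thus

$$
T^*(P)=A_P\cdot\tau(A_P^{-1}P) \tag{A.6}
$$

is equivariant for every $K$-equivariant $\tau:\mathcal S\to\Theta$. We construct $\tau$ below.

*Step 2: An efficient local estimate.* As in [4], efficiency comes from a second stage applied to standardized data. Put

$$
J_R(\nu)=\int\{1-\rho(|z|/R)\}\,(z,zz')\,d\nu,\qquad \Psi_R(\mu,\Sigma)=J_R(N(\mu,\Sigma)).
$$

By dominated convergence, $D\Psi_R(0,I)$ tends to the identity as $R\to\infty$. So for large $R$, the map $\Psi_R$ has a $K$-equivariant local inverse. Let $\tau_o$ be a cylindrical function equal to $h\circ\Psi_R^{-1}\circ J_R$ near $H_o$. It is $K$-equivariant near $H_o$, and

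$$
\tau_o(AH_o)=A\cdot t_o\quad\text{whenever $AH_o$ is near }H_o. \tag{A.7}
$$

As $R\to\infty$, its influence function at $H_o$ converges in $L^2(H_o)$ to $Dh(0,I)(z,zz'-I)$. This is the influence function of the maximum likelihood estimate, whose covariance is nonsingular. Fix $R$ so that $\tau_o$ satisfies the bound in (iii).

*Step 3: Acceptable values.* By Corollary 3.1, there is a compact set $\Gamma=K\Gamma\subset\bar G$ containing $A_Q^{-1}$ for all $Q\in\mathcal V_{\varepsilon_o}(H_o)$. For $\nu\in\mathcal S$, let $\mathcal A(\nu)$ be the set of $t\in\Theta$ such that

$$
b(A^{-1}\cdot t)\le\bar B(\varepsilon)\quad\text{whenever }A\in\Gamma,\ 0<\varepsilon\le\varepsilon_o\text{ and }\nu\ge(1-\varepsilon)AH_o .
$$

This set is convex, and $\mathcal A(O\nu)=O\cdot\mathcal A(\nu)$ for $O\in K$.

To each $\nu_0\in\mathcal S$ we attach a cylindrical function $\zeta$ and a probability $Q_0\ge\nu_0$.

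- If $\nu_0=A_0H_o$ with $A_0\in\Gamma$, let $Q_0=\nu_0$ and $\zeta(\nu)=A_0\cdot\tau_o(A_0^{-1}\nu)$. For $\nu_0=H_o$, take $A_0$ to be the identity.
- Otherwise, choose any $Q_0\ge\nu_0$, and let $\zeta$ be constant and equal to a value of $T_o(Q_0)$. If there is none, use any point of $\Theta$.

In both cases, $\zeta(\nu_0)$ is a value of $T_o(Q_0)$ whenever the latter is nonempty.

We claim that $\zeta(\nu)\in\mathcal A(\nu)$ for $\nu$ near $\nu_0$. If not, there are $\nu_n\to\nu_0$, $A_n\to A$ in $\Gamma$, and $\varepsilon_n\to\varepsilon$ with

$$
\nu_n\ge(1-\varepsilon_n)A_nH_o,\qquad b\big(A_n^{-1}\cdot\zeta(\nu_n)\big)>\bar B(\varepsilon_n). \tag{A.8}
$$

In the limit, $Q_0\ge\nu_0\ge(1-\varepsilon)AH_o$.

If $\varepsilon>0$, then $A^{-1}Q_0\in\mathcal V_\varepsilon(H_o)$. So $b(A^{-1}\cdot\zeta(\nu_0))\le B_{T_o}(\varepsilon)<\bar B(\varepsilon)$, contradicting the limit of (A.8).

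If $\varepsilon=0$, then $\nu_0=AH_o$ and we are in the first case. By (A.7), $\zeta(A_nH_o)=A_n\cdot t_o$ for large $n$. The measure $\nu_n-A_nH_o$ has total variation at most $2\varepsilon_n$, so $b(A_n^{-1}\cdot\zeta(\nu_n))=O(\varepsilon_n)$. This contradicts (A.8), because $\bar B(\varepsilon_n)/\varepsilon_n\to\infty$. The claim is proved.

*Step 4: Gluing.* We use a partition of unity, as in Michael's selection theorem [18]. For each $\nu_0$, choose a nonnegative cylindrical function $\phi$ that is positive at $\nu_0$ and vanishes outside the neighborhood given by the claim. If $\nu_0\ne H_o$, let it also vanish near $H_o$. By compactness, finitely many of these have a positive sum on $\mathcal S$. Put

$$
\tau_1=\frac{\sum_j\phi_j\zeta_j}{\sum_j\phi_j},\qquad \tau(\nu)=\int_KO^{-1}\cdot\tau_1(O\nu)\,dO,
$$

where $dO$ is Haar probability measure. Then $\tau_1$ is cylindrical, and $\tau$ is continuous and $K$-equivariant. By convexity, $\tau(\nu)\in\mathcal A(\nu)$ for all $\nu$. Near $H_o$, we have $\tau=\tau_1=\tau_o$.

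*Step 5: Conclusion.* For $f\in C_c^\infty$, the map $A\mapsto f\circ OA^{-1}$ is $C^\infty$ for $\|\cdot\|_*$, uniformly in $O\in K$. Hence $(\nu,A)\mapsto A\cdot\tau(A^{-1}\nu)$ is $C^\infty$ for $\|\cdot\|_w$, and (A.6) inherits the smoothness of $A_P$. Since $\tau(\mathcal S)$ is a compact subset of $\Theta$, it also inherits the breakdown properties of $A_P$. This proves (i).

If $Q\in\mathcal V_\varepsilon(H_o)$ with $\varepsilon\le\varepsilon_o$, then $A=A_Q^{-1}\in\Gamma$ and $AQ\ge(1-\varepsilon)AH_o$. Since $\tau(AQ)\in\mathcal A(AQ)$, we obtain $b(T^*(Q))\le\bar B(\varepsilon)$. This proves (ii).

Finally, (A.7) gives $A\cdot\tau(A^{-1}H_o)=t_o$ for all $A$ near the identity. Hence $T^*(H_o)=t_o$, and the dependence of $A_P$ on $P$ contributes nothing to the derivative of (A.6) at $H_o$. Thus $T^*$ has the influence function of $\tau_o$, and (iii) follows from Theorem 4.1. □
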